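\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Ol}{\mathcal{O}_\lambda}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}_{\C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\newcommand{\CHZ}{C^{(2)}_{\mathrm{HZ}}}
\newcommand{\GW}{\operatorname{GW}}

\begin{document}

\title{Hofer--Zehnder capacity and the diameter of the Bruhat graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hofer--Zehnder capacity of every coadjoint orbit of a compact connected Lie group equals the diameter of its weighted Bruhat graph. Thus the upper bound of Caviedes Castro is sharp in all types, with no regularity or rationality assumption on the orbit. We also show that Lu's pseudo symplectic capacity of two Schubert classes is a distance in the same graph.
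\end{abstract}

\maketitle

\section{Introduction}

Symplectic capacities measure the size of a symplectic manifold in ways that volume does not detect. The Gromov width does so with embedded balls, and the Hofer--Zehnder capacity \cite{HZ} does so with periodic orbits. Call a smooth function $H$ on a closed symplectic manifold $(M,\omega)$ \emph{slow} if its Hamiltonian flow has no nonconstant periodic orbit of period less than one. Then
$$
\cHZ(M,\omega):=\sup\{\max H-\min H : H\text{ is slow}\}.
$$
Upper bounds for this number come from holomorphic spheres. A lower bound requires a function all of whose short periodic orbits are under control.

This paper determines the capacity of the coadjoint orbits $\Ol$ of a compact Lie group, with the Kostant--Kirillov--Souriau form $\omega_\lambda$. The answer involves the \emph{weighted Bruhat graph}. Its vertices are the points of the Weyl group orbit $W\lambda$, and $x$ is joined to $s_\alpha x$ by an edge of weight $|\langle x,\check\alpha\rangle|$. We normalize $\omega_\lambda$ so that this weight is the area of the corresponding invariant sphere.

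\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and let $\lambda$ be any point of the closed Weyl chamber. Let $\beta_1,\dots,\beta_r$ be Kostant's cascade of orthogonal roots. Then
$$
\cHZ(\Ol,\omega_\lambda)=\sum_{k=1}^r\langle\lambda,\check\beta_k\rangle
=\text{diameter of the weighted Bruhat graph}.
$$
\end{theorem}

The closest earlier result is due to Caviedes Castro \cite{CC}. He bounded the capacity from above by paths in the Bruhat graph, and from below by the oscillation of rescaled moment maps of circles in a maximal torus. His two bounds agree in types $A$ and $C$. In the remaining types they agree in general only up to a factor $2/3$. (We follow the preprint of \cite{CC}; the journal version is formulated for spherically monotone orbits.) For example, for the orbit of $SO(8)$ through $(3,2,1,0)$ his bounds are $6$ and $8$, and Theorem \ref{main} gives the value $8$. Exact values were also known for projective spaces \cite{HV}, Grassmannians \cite{Lu} and Hermitian symmetric spaces \cite{LMZ,Bi}, and for certain Fano manifolds with semifree circle actions \cite{HS}. Our contribution is the sharp lower bound for all orbits.

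The same method gives a dynamical meaning to other distances in the graph. Lu \cite{Lu} attached to two homology classes a refinement $\CHZ$ of the capacity, recalled in Section \ref{sec:GW}. For vertices $x$ and $y$, let $X(x)$ and $Y(y)$ be the Schubert variety and the opposite Schubert variety. Let $D(x,y)$ be the distance in the weighted graph between the sets of vertices that they contain.

\begin{theorem}\label{schubert}
If $\dim_{\R}\Ol\ge4$ and $X(x)\cap Y(y)=\emptyset$, then
$$
\CHZ\bigl(\Ol,\omega_\lambda;[X(x)],[Y(y)]\bigr)=D(x,y).
$$
\end{theorem}

Our slow functions come from a circle that acts on a degeneration of the orbit, not on the orbit itself. The degeneration is defined by the order of vanishing of sections at a point, or along a Schubert variety. We restrict the moment map of the circle to a fibre close to the singular one. We show that, away from finitely many energy levels, a fast periodic orbit of this function would produce a holomorphic arc along which the sections vanish in a particular way. Differentiating the sections shows that no such arc exists. The exceptional levels are then removed at an arbitrarily small cost.

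Several ingredients have precedents. For a point, the degeneration is modelled on Feigin's PBW degeneration \cite{Fe}, and the orders of vanishing that we need are known \cite{Kos,BBDF}. Toric degenerations were used for the Gromov width of coadjoint orbits by Fang, Littelmann and Pabiniak \cite{FLP}, building on \cite{HK}. The link between periodic points of a monodromy and arcs comes from singularity theory \cite{DL,McL,FP}. Differentiating sections to control base loci is an idea of Ein, K\"uchle and Lazarsfeld \cite{EKL}.

Sections \ref{sec:GW}--\ref{sec:graph} collect background and recall the upper bound. Section \ref{sec:deg} contains the main step, a lower bound for projective manifolds. Theorems \ref{main} and \ref{schubert} are proved in Sections \ref{sec:main} and \ref{sec:schubert}. Section \ref{sec:table} lists the capacities type by type.

\section{Hofer--Zehnder capacity and Gromov--Witten invariants}\label{sec:GW}

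The Hamiltonian vector field of $H$ is defined by $\iota_{X_H}\omega=dH$. If $H$ is slow and $0\le f'\le1$, then $f\circ H$ is slow. Hence $\cHZ$ does not change if $H$ is required to be constant near its extrema, as it is in \cite{HZ,Lu}.

Let $M$ be closed and connected, of dimension at least four, and let $\gamma_0,\gamma_\infty\in H_*(M;\mathbb Q)$ be nonzero. A slow function $H\ge0$ is \emph{$(\gamma_0,\gamma_\infty)$-admissible} if the following two conditions hold.
\begin{enumerate}
\item There are disjoint compact submanifolds $N_0,N_\infty$ of codimension zero, with connected smooth boundaries, whose interiors contain cycles representing $\gamma_0,\gamma_\infty$, such that $H=0$ on $N_0$ and $H=\max H$ on $N_\infty$.
\item For some $\epsilon>0$, no critical value lies in $(0,\epsilon)\cup(\max H-\epsilon,\max H)$.
\end{enumerate}
The number $\CHZ(M,\omega;\gamma_0,\gamma_\infty)$ is the supremum of $\max H$ over these functions \cite[Definition 1.2]{Lu}. We write $\GW_{d,3}$ for the genus zero three-point Gromov--Witten invariants of degree $d$.

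\begin{theorem}[Lu {\cite[Theorem 1.10, Corollary 1.19]{Lu}}]\label{lu}
Suppose that $\GW_{d,3}(\gamma_0,\gamma_\infty,\gamma)\ne0$ for some class $\gamma$ and some $d\neq 0$. Then $\CHZ(M,\omega;\gamma_0,\gamma_\infty)\le\omega(d)$. If $\gamma_0=\gamma_\infty=[\mathrm{pt}]$, then $\cHZ(M,\omega)\le\omega(d)$.
\end{theorem}

Usher \cite{Us} gave another proof of the last assertion. The capacity of the two-sphere is its area \cite{HV}. We use these results only for upper bounds.

\section{Geometry of coadjoint orbits}\label{sec:orbits}

We may assume that $G$ is semisimple and simply connected, and that $\lambda\ne0$. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G_\C$, with Lie algebra $\bb$. Let $R\supset R^+\supset S$ be the roots, positive roots and simple roots, and let $e_\alpha$ be root vectors. Write $W$ for the Weyl group, $w_0$ for its longest element and $(\cdot,\cdot)$ for an invariant inner product.

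The orbit $\Ol\cong G_\C/P$ is a simply connected projective manifold, and $\omega_\lambda$ is a K\"ahler form. The $T$-fixed points are the elements of $W\lambda$. For such a point $x$ put $X(x)=\overline{Bx}$ and $Y(x)=\overline{B^{\mathrm{op}}x}$. Thus $X(\lambda)$ and $Y(w_0\lambda)$ are points, and $X(w_0\lambda)=\Ol$. Recall that
\begin{equation}\label{bruhat}
X(x)\cap Y(y)\neq\emptyset\iff y\in X(x)\iff x\in Y(y).
\end{equation}

Write $\lambda=\sum_{j=1}^m c_j\varpi_j$, where the $\varpi_j$ are distinct fundamental weights and the $c_j$ are positive real numbers. Let $\mu$ be a nonnegative integral combination of these $\varpi_j$, and let $V_\mu$ be the irreducible module with highest weight vector $v_\mu$. The map $gP\mapsto[gv_\mu]$ pulls $\mathcal O(1)$ back to a line bundle $L_\mu$, and we regard $V_\mu^*$ as a space of sections of $L_\mu$. We have
$$
[\omega_\lambda]=\sum_j c_j\,c_1(L_{\varpi_j}).
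$$
For $w\in W$, let $p_w^\mu\in V_\mu^*$ be a nonzero functional that kills all weight spaces except the one of weight $w\mu$. This section does not vanish at $w\lambda$. Up to a scalar, $p_w^{\mu+\mu'}=p_w^\mu\, p_w^{\mu'}$.

The \emph{cascade} is defined as follows. Put $R_1=R$. If $R_k\neq\emptyset$, let $\beta_k$ be the highest root of an irreducible component of $R_k$, and put $R_{k+1}=R_k\cap\beta_k^\perp$. The process stops when $R_{r+1}=\emptyset$. We use two properties of a highest root. For $\alpha\in R_k$ with $(\alpha,\beta_k)\ne0$,
\begin{equation}\label{highest}
|\alpha|\le|\beta_k|,\qquad\text{and}\qquad \alpha\in R^+\iff(\alpha,\beta_k)>0.
\end{equation}

The next lemma is contained in Kostant's paper \cite{Kos}; see also \cite{BBDF}. We include a short proof.

\begin{lemma}\label{cascade}
We have $w_0=s_{\beta_1}\cdots s_{\beta_r}$. The section $p_{w_0}^\mu$ vanishes at the point $\lambda$ to order exactly $\sum_k\langle\mu,\check\beta_k\rangle$.
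\end{lemma}

\begin{proof}
Let $\alpha\in R^+$, and let $k$ be the last index with $\alpha\in R_k$. Then $(\alpha,\beta_k)>0$. The product $w=s_{\beta_1}\cdots s_{\beta_r}$ preserves $R_k$ and sends $\beta_k$ to $-\beta_k$. So $w\alpha$ is negative by \eqref{highest}, and $w=w_0$.

Put $f=\sum_ke_{-\beta_k}$. We claim that $[\bb,f]+\bb=\g$. Brackets with the Cartan subalgebra give all the $e_{-\beta_k}$. Let $\alpha$ and $k$ be as above, with $\alpha\ne\beta_k$. Then $\gamma=\beta_k-\alpha$ is a root in $R_k$. By \eqref{highest} it satisfies $(\gamma,\beta_k)>0$ and is positive. For $j<k$, the vector $\gamma-\beta_j$ is longer than $\beta_j$, so it is not a root, by \eqref{highest} for $R_j$. For $j>k$, it has positive product with $\beta_k$, so it is positive if it is a root. Hence $[e_\gamma,f]$ is a nonzero multiple of $e_{-\alpha}$ modulo $\bb$. This proves the claim, and so $f$ has an open $B$-orbit in $\g/\bb$.

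Pull $p=p_{w_0}^\mu$ back to $G_\C/B$; this does not change the order $d$ in question. Use the chart $Z\mapsto\exp(Z)B$, where $Z$ lies in the span of the negative root vectors. The leading term of $p$ is the polynomial $p(Z^dv_\mu)/d!$ on $\g/\bb$. It is a $B$-eigenvector because $p$ is one, so it has no zero on the open orbit. Thus $p(f^dv_\mu)\ne0$. Comparing weights gives $\mu-w_0\mu=\sum n_k\beta_k$ with $\sum n_k=d$. Since the $\beta_k$ are orthogonal, $n_k=\langle\mu,\check\beta_k\rangle$.
\end{proof}

\section{Bruhat graph and upper bounds}\label{sec:graph}

This section recalls the argument of \cite{CC}, which rests on the work of Fulton and Woodward \cite{FW}. The edges of the Bruhat graph correspond to the irreducible $T$-invariant curves in $\Ol$, and their weights are the areas of these curves.

\begin{lemma}\label{monotone}
If $y'$ is a vertex in $X(y)$, then the distance from the vertices of $X(x)$ to $y'$ is at most their distance to $y$. Consequently $D(x,y)$ is the distance from the vertices of $X(x)$ to $y$, and the diameter of the graph is $D(\lambda,w_0\lambda)$.
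\end{lemma}

\begin{proof}
We may assume that $y\notin X(x)$. A shortest path from $X(x)$ to $y$ is the image of a genus zero stable map with two marked points. The stable maps of the same degree that send the first marked point to $X(x)$ form a projective scheme with a $B$-action. Its image under the second evaluation map is closed and $B$-stable, so it contains $y'$. By Borel's theorem, the fibre over $y'$ has a $T$-fixed point. The image of that stable map contains a path from a vertex of $X(x)$ to $y'$ of no greater weight.

The consequences follow from \eqref{bruhat} and from the fact that $W$ acts transitively on the graph by isometries.
\end{proof}

\begin{theorem}[Fulton--Woodward \cite{FW}]\label{fw}
Suppose that a path joins a vertex of $X(x)$ to a vertex of $Y(y)$, and let $d$ be the sum of the classes of its curves. Then $\GW_{d',3}([X(x)],[Y(y)],\gamma)\ne0$ for some class $\gamma$ and some degree $d'$ such that $d-d'$ is effective or zero.
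\end{theorem}

If $X(x)$ and $Y(y)$ are disjoint, then $d'\ne0$. In that case, and in dimension at least four, Theorem \ref{lu} gives
\begin{equation}\label{upper2}
\CHZ\bigl(\Ol,\omega_\lambda;[X(x)],[Y(y)]\bigr)\le D(x,y).
\end{equation}
Applying $s_{\beta_1},\dots,s_{\beta_r}$ in turn leads from $\lambda$ to $w_0\lambda$. By orthogonality, the $k$th step has weight $\langle\lambda,\check\beta_k\rangle$. So in every dimension
\begin{equation}\label{upper}
\cHZ(\Ol,\omega_\lambda)\le D(\lambda,w_0\lambda)\le\sum_k\langle\lambda,\check\beta_k\rangle .
\end{equation}

\section{Lower bounds for the Hofer--Zehnder capacity and degenerations}\label{sec:deg}

Let $M$ be a complex projective manifold. A \emph{weighted linear system} is a finite family of sections $s_i$ of a line bundle, with no common zero, together with integer weights $a_i\ge0$. Its \emph{height} is the function
$$
x\mapsto\max\{a_i:s_i(x)\ne0\}
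$$
on $M$. An \emph{arc} is a holomorphic germ $u:(\C,0)\to M$. Let $n_i(u)\in\Z_{\ge0}\cup\{\infty\}$ be the order of $s_i\circ u$ at $0$. We call the system \emph{tame} if, for every arc $u$ and every $0<\theta<1$, all the indices that minimize $n_i(u)-\theta a_i$ have the same weight.

\begin{theorem}\label{criterion}
Let $M$ be a simply connected projective manifold with a K\"ahler form $\omega$ such that $[\omega]=\sum_{j=1}^mc_j\,c_1(L_j)$, where the $c_j$ are positive real numbers. Suppose that each $L_j$ has a tame weighted linear system $(s_{ji},a_{ji})_i$ with height $a_j$, and put $a=\sum c_ja_j$. Let $A_0,A_\infty\subset M$ be nonempty compact sets, and let
$$
0<\ell<\min_{A_\infty}a-\max_{A_0}a .
$$
Then there are a K\"ahler form $\omega'$ cohomologous to $\omega$ and a function $H$, slow with respect to $\omega'$, such that
$$
\min_{A_\infty}H-\max_{A_0}H>\ell .
$$
In particular $\cHZ(M,\omega)\ge\max a-\min a$.
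\end{theorem}

The last assertion follows from the first by Moser's theorem, since the segment from $\omega$ to $\omega'$ consists of cohomologous K\"ahler forms. The rest of the section proves the first assertion.

\subsection*{The degeneration}
Let $\tau$ be the coordinate on $\PP^1$, and let $\C^*$ act on $M\times\PP^1$ by scaling $\tau$. For $\tau\in\C^*$ define
$$
\Phi_j(x,\tau)=\bigl[\tau^{-a_{ji}}s_{ji}(x)\bigr]_i\in\PP^{N_j}.
$$
Put $\bar a_j=\max_ia_{ji}$. The sections $\tau^{\bar a_j-a_{ji}}s_{ji}$ generate an invariant ideal sheaf $\mathcal I_j$, which is trivial away from $\tau=0$. Apply functorial, hence equivariant, principalization \cite[Theorem 3.35 and 3.9.1]{Kol} to the product of the $\mathcal I_j$ and the ideal of $M\times\{0\}$. We obtain a projective manifold $\cM\to M\times\PP^1$ with the following properties.
\begin{itemize}
\item It is obtained by successive blow-ups along smooth invariant centres over $\tau=0$. In particular it is simply connected and has a $\C^*$-action.
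\item The divisor of zeros of $\tau$ is $\sum m_lE_l$, where $E=\bigcup E_l$ has simple normal crossings. Each $E_l$ is invariant.
\item Each $\Phi_j$ extends holomorphically across $E$.
\end{itemize}
Let $\mathrm{pr}:\cM\to M$ be the projection, which is invariant. It identifies each fibre $M_\tau$, $\tau\ne0$, with $M$. Let $\sigma_t$ be the action of $e^{2\pi\I\,t}$, and let $\xi$ be the vector field generating it.

\subsection*{The K\"ahler form}
Let $\omega_{\mathrm{FS}}$ be the Fubini--Study form for which lines have area one. On $\{\tau\ne\infty\}$ the form $\Omega_0=\sum c_j\Phi_j^*\omega_{\mathrm{FS}}$ is invariant and semipositive. It satisfies $\iota_\xi\Omega_0=dh_0$ for the smooth function $h_0$ given off $E$ by
\begin{equation}\label{h0}
h_0(x,\tau)=\sum_jc_j\,\frac{\sum_ia_{ji}|\tau|^{-2a_{ji}}|s_{ji}(x)|^2}{\sum_i|\tau|^{-2a_{ji}}|s_{ji}(x)|^2}.
\end{equation}
Call a point of $\PP^{N_j}$ \emph{pure} if all its nonzero coordinates have the same weight. The pure points form a closed set. If every $\Phi_j(p)$ is pure, then $h_0(p)$ lies in the finite set $\Sigma$ of numbers $\sum_jc_ja_{ji_j}$.

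The usual construction of K\"ahler forms on blow-ups \cite[Proposition 3.24]{Vo} changes a form only near the exceptional divisor. Starting from $\omega\oplus\omega_{\mathrm{FS}}$ and averaging over the circle, we get an invariant K\"ahler form $\Omega_1$ on $\cM$ with class $[\omega]$ on each $M_\tau$, $\tau\ne0$. By simple connectivity, $\iota_\xi\Omega_1=dh_1$ for a smooth function $h_1$.

We now make the $E_l$ asymptotically orthogonal. Let $r_l$ be the norm of the canonical section of $\mathcal O(E_l)$ in a Hermitian metric. By averaging $\log r_l$ we may assume that $r_l$ is circle invariant. Put $\eta_l=\partial\log r_l^2$. If $z_l$ is a local equation for $E_l$, then $r_l\asymp|z_l|$ and $\eta_l-dz_l/z_l$ is smooth. Off $E$,
$$
\I\,\partial\bar\partial r_l=\tfrac14r_l\I\,\eta_l\wedge\bar\eta_l+r_l\I\,\partial\bar\partial\log r_l ,
$$
and the last term extends continuously to $\cM$. Put $\psi=\sum r_l$. Fix $\kappa>0$ so small that $\Omega_1+\kappa\sum r_l\I\,\partial\bar\partial\log r_l$ is positive on $\cM$. Then
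$$
\Omega_2=\Omega_1+\kappa\I\,\partial\bar\partial\psi
$$
is an invariant K\"ahler form on $\cM\setminus E$, with moment map $h_2=h_1-\kappa\operatorname{Im}\partial\psi(\xi)$. The field $\xi$ is tangent to $E_l$, so $\eta_l(\xi)$ is bounded. Hence $h_2$ is bounded.

Fix $0<\epsilon<1$. On $\{0<|\tau|\le1\}$ put
$$
\Omega=(1-\epsilon)\Omega_0+\epsilon\Omega_2,\qquad h=(1-\epsilon)h_0+\epsilon h_2 .
$$
The form $\Omega$ is K\"ahler and invariant, with class $[\omega]$ on each fibre, and $\iota_\xi\Omega=dh$. There is a constant $C$, independent of $\epsilon$, such that
\begin{equation}\label{close}
|h-h_0|\le C\epsilon .
\end{equation}
The norm defined by $\Omega$ has the form
\begin{equation}\label{metric}
|v|^2=|v|_0^2+\kappa'\sum_lr_l|\eta_l(v)|^2,
\end{equation}
where $\kappa'>0$ and $|\cdot|_0$ is a continuous Hermitian metric on the compact set $\{|\tau|\le1\}$, including along $E$.

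Let $\nu$ be the component of $\xi$ that is $\Omega$-orthogonal to the fibres. The Hamiltonian vector field of $h|_{M_\tau}$ is $\xi-\nu$. At each point, $\nu$ is the shortest vector satisfying $d\tau(\nu)=2\pi\I\,\tau$. Its flow $\phi^t$ preserves $|\tau|$, so it is complete, and it commutes with $\sigma_t$. Therefore the Hamiltonian trajectory of a point $p\in M_\tau$ returns to $p$ at time $\theta$ if and only if
\begin{equation}\label{periodic}
\phi^\theta(p)=\sigma_\theta(p).
\end{equation}

\subsection*{Periodic orbits and arcs}
Let $p_*\in E$, and let $E_1,\dots,E_k$ be the components through $p_*$. Take holomorphic coordinates $z_1,z_2,\dots$ centred at $p_*$ with $E_l=\{z_l=0\}$ for $l\le k$. Then $\tau$ is a unit times $\prod_{l\le k}z_l^{m_l}$. Off $E$ define
$$
\varrho=\Bigl(\sum_{l\le k}m_l^2/r_l\Bigr)^{-1},\qquad b_l=m_l\varrho/r_l\quad(l\le k).
$$
Thus $b_l>0$, $\sum m_lb_l=1$, $\sum r_lb_l^2=\varrho$ and $\varrho\le r_l$.

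\begin{lemma}\label{normal}
As $p\to p_*$ in $\cM\setminus E$, we have $|\nu|_0\to0$ and
$$
dz_l(\nu)/z_l=2\pi\I\,b_l+o(1)\qquad(l\le k).
$$
\end{lemma}

\begin{proof}
The forms $\eta_l$ with $l>k$ are smooth near $p_*$, so we absorb their terms in \eqref{metric} into $|\cdot|_0$. All sums below are over $l\le k$. Note that $\varrho\to0$ and that $d\tau/\tau-\sum m_l\eta_l$ is smooth.

Let $v$ be the vector with $dz_l(v)=2\pi\I\,b_lz_l$ for $l\le k$ and all other components zero. Then $|v|_0=O(\varrho)$. It follows that $\eta_l(v)=2\pi\I\,b_l+O(\varrho)$ and $d\tau(v)/\tau=2\pi\I+O(\varrho)$. By \eqref{metric}, $|v|^2=4\pi^2\kappa'\varrho+O(\varrho^2)$. After multiplication by a scalar $1+O(\varrho)$, the vector $v$ satisfies the constraint under which $\nu$ is shortest. With $q_l=\eta_l(\nu)/(2\pi\I)$, we obtain
$$
|\nu|_0^2+4\pi^2\kappa'\sum r_l|q_l|^2\le4\pi^2\kappa'\varrho+O(\varrho^2).
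$$
Hence $|\nu|_0\to0$, and therefore $\sum m_lq_l\to1$. Now
$$
\sum r_l|q_l-b_l|^2=\sum r_l|q_l|^2-2\varrho\operatorname{Re}\sum m_lq_l+\varrho\le o(\varrho).
$$
Since $r_l\ge\varrho$, we get $q_l-b_l\to0$. Finally, $dz_l(\nu)/z_l-\eta_l(\nu)=O(|\nu|_0)$.
\end{proof}

\begin{lemma}\label{arc}
Suppose that $p_n\in\cM\setminus E$ and $\theta_n$ satisfy \eqref{periodic}, that $p_n\to p_*\in E$, and that $\theta_n\to\theta\in(0,1)$. Then $h_0(p_*)\in\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{normal} and the compactness of $E$, we have $|\nu|_0\to0$ uniformly as $\tau\to0$. So the paths $t\mapsto\phi^t(p_n)$, $0\le t\le\theta_n$, converge uniformly to $p_*$. They end at $\sigma_{\theta_n}(p_n)$, and hence $\sigma_\theta(p_*)=p_*$.

We may choose the coordinates so that $z_l\circ\sigma_\theta=\zeta_lz_l$ for all $l$, with constants $\zeta_l$. To see this, first arrange that all the $dz_l(p_*)$ are eigenvectors for the stabilizer of $p_*$ in the circle. This is automatic for $l\le k$. Then average each $z_l$ against the corresponding character. The differentials at $p_*$ do not change, and $z_l$ still vanishes on $E_l$ for $l\le k$.

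Pass to a subsequence for which the limits
$$
w_l=\lim_n\int_0^{\theta_n}b_l(\phi^t(p_n))\,dt\qquad(l\le k)
$$
exist. Then $w_l\ge0$ and $\sum m_lw_l=\theta$. By Lemma \ref{normal} and \eqref{periodic},
$$
\frac{z_l(\sigma_{\theta_n}(p_n))}{z_l(p_n)}\longrightarrow e^{2\pi\I\,w_l}.
$$
Since $E_l$ is invariant, the quotient $z_l(\sigma_t(p))/z_l(p)$ extends continuously to a neighbourhood of $(t,p)=(\theta,p_*)$, where its value is $\zeta_l$. Thus $\zeta_l=e^{2\pi\I\,w_l}$ for $l\le k$.

For small $\delta>0$ and $\operatorname{Im}s>0$, define a point of $\cM\setminus E$ by
$$
\Gamma(s)=\bigl(\delta e^{2\pi\I\,w_1s},\dots,\delta e^{2\pi\I\,w_ks},0,\dots,0\bigr).
$$
As $\operatorname{Im}s\to\infty$, it converges to a point $p_\delta$, because $w_l\ge0$. Clearly $p_\delta\to p_*$ as $\delta\to0$. Moreover $\Gamma(s+1)=\sigma_\theta(\Gamma(s))$. Since $\mathrm{pr}$ is invariant, $\mathrm{pr}(\Gamma(s))$ is a holomorphic function $u(q)$ of $q=e^{2\pi\I\,s}$. It extends continuously, hence holomorphically, to $q=0$. So $u$ is an arc in $M$.

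We have $|\tau(\Gamma(s))|\asymp|q|^\theta$. Fix $j$, and let $n_i$ be the order of $s_{ji}\circ u$. In a local trivialization of $L_j$, the $i$th homogeneous coordinate of $\Phi_j(\Gamma(s))$ has size $\asymp|q|^{n_i-\theta a_{ji}}$. The nonzero coordinates of $\Phi_j(p_\delta)$ are therefore those that minimize $n_i-\theta a_{ji}$. By tameness $\Phi_j(p_\delta)$ is pure. Letting $\delta\to0$ shows that $\Phi_j(p_*)$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We claim that the following holds for all sufficiently small $\tau\ne0$. If $p\in M_\tau$ satisfies \eqref{periodic} for some $0<\theta\le1-\epsilon$, then $h_0(p)$ is within $\epsilon$ of $\Sigma$. Otherwise there is a sequence of counterexamples with $\tau\to0$. Replacing each $\theta$ by an integer multiple, we may assume that $(1-\epsilon)/2\le\theta\le1-\epsilon$. A convergent subsequence then contradicts Lemma \ref{arc}.

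By \eqref{h0}, $h_0(x,\tau)$ increases to $a(x)$ as $|\tau|$ decreases to zero. Indeed, the derivative of each quotient with respect to $-\log|\tau|^2$ is a variance. Since $A_\infty$ is compact, we can fix $\tau$ so small that the claim holds and
$$
h_0(\cdot,\tau)\le\max_{A_0}a\ \text{ on }A_0,\qquad h_0(\cdot,\tau)>\min_{A_\infty}a-\epsilon\ \text{ on }A_\infty .
$$
Put $C'=C+1$. Choose a smooth function $f$ with $0\le f'\le1-\epsilon$, such that $f'=0$ within distance $C'\epsilon$ of $\Sigma$ and $f'=1-\epsilon$ at distance at least $2C'\epsilon$ from $\Sigma$. Let $\omega'=\Omega|_{M_\tau}$ and $H=f\circ h|_{M_\tau}$.

Suppose that $H$ has a nonconstant orbit of period $t<1$. Then $f'(h)$ is a positive constant along it, and it is an orbit of $h|_{M_\tau}$ of period $f'(h)\,t\le1-\epsilon$. By the claim and \eqref{close}, the value of $h$ on the orbit is within $C'\epsilon$ of $\Sigma$. So $f'(h)=0$, a contradiction. Thus $H$ is slow.

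Finally, for small $\epsilon$,
$$
\min_{A_\infty}H-\max_{A_0}H\ge(1-\epsilon)\Bigl(\min_{A_\infty}a-\max_{A_0}a-2C'\epsilon-4C'|\Sigma|\epsilon\Bigr).
$$
Since $C'$ and $\Sigma$ do not depend on $\epsilon$, the right side exceeds $\ell$ when $\epsilon$ is small enough.
\end{proof}

\section{Hofer--Zehnder capacity of coadjoint orbits}\label{sec:main}

We return to the notation of Section \ref{sec:orbits}. Fix a vertex $x$ and a weight $\mu=\varpi_j$. Let $F^k\subset V_\mu^*$ be the space of sections that vanish to order at least $k$ at every point of $X(x)$. This is a finite decreasing filtration by $B$-stable subspaces, with $F^k=V_\mu^*$ for $k\le0$. Choose a basis $(s_i)$ of $V_\mu^*$ and weights $a_i\ge0$ such that each $F^k$ is spanned by the $s_i$ with $a_i\ge k$.

\begin{lemma}\label{tame}
The weighted linear system $(s_i,a_i)$ is tame.
\end{lemma}

\begin{proof}
In a local trivialization of $L_\mu$, an element $Z\in\g$ acts on sections by $Z\cdot s=-\hat Z(s)+g_Zs$. Here $\hat Z$ is the holomorphic vector field induced by $Z$, and $g_Z$ is a holomorphic function. Hence $Z\cdot F^k\subset F^{k-1}$.

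Let $u$ be an arc and $0<\theta<1$. Let $i$ minimize $n_i-\theta a_i$, where $n_i=n_i(u)$; then $n_i$ is finite. Suppose that $n_i\ge1$. The fields $\hat Z$ span every tangent space of $\Ol$. So we can write $u'(q)=\sum_\iota\chi_\iota(q)\hat Z_\iota(u(q))$ with $\chi_\iota$ holomorphic near $0$. This gives
$$
(s_i\circ u)'=-\sum_\iota\chi_\iota\,(Z_\iota\cdot s_i)\circ u+\chi\,(s_i\circ u)
$$
with $\chi$ holomorphic. The left side has order $n_i-1$. Hence some $Z_\iota\cdot s_i\in F^{a_i-1}$ has order at most $n_i-1$ along $u$. It follows that there is an index $i'$ with $a_{i'}\ge a_i-1$ and $n_{i'}\le n_i-1$. Then
$$
n_{i'}-\theta a_{i'}\le n_i-\theta a_i-(1-\theta),
$$
which contradicts minimality. So every minimizing index has $n_i=0$, and all such indices have the same weight.
\end{proof}

\begin{prop}\label{lower}
Let $x$ and $y=w\lambda$ be vertices. Let $k_j$ be the order of vanishing of $p_w^{\varpi_j}$ at a general point of $X(x)$, and let $0<\ell<\sum c_jk_j$. Then there are a K\"ahler form cohomologous to $\omega_\lambda$ and a function $H$, slow for this form, such that
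$$
\min_{Y(y)}H-\max_{X(x)}H>\ell .
$$
\end{prop}

\begin{proof}
Take the system of Lemma \ref{tame} for each $L_{\varpi_j}$. Its height $a_j$ is zero on $X(x)$. The common zero set of $F^{k_j}$ is closed and $B$-stable, so it is a union of Schubert varieties. It does not contain $y$, because $p_w^{\varpi_j}\in F^{k_j}$. By \eqref{bruhat} it is disjoint from $Y(y)$. Thus $a_j\ge k_j$ on $Y(y)$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $x=\lambda$ and $w=w_0$ in Proposition \ref{lower}. By Lemma \ref{cascade},
$$
\sum_jc_jk_j=\sum_jc_j\sum_k\langle\varpi_j,\check\beta_k\rangle=\sum_k\langle\lambda,\check\beta_k\rangle .
$$
By Moser's theorem, this number is a lower bound for $\cHZ(\Ol,\omega_\lambda)$. Hence both inequalities in \eqref{upper} are equalities. By Lemma \ref{monotone}, the middle term is the diameter.
\end{proof}

\section{Pseudo symplectic capacities of Schubert classes}\label{sec:schubert}

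To prove Theorem \ref{schubert} we must compare the orders $k_j$ with distances in the graph. For $x=\lambda$ these orders are the extremal PBW degrees studied by Cherednik and Feigin \cite{CF}. The proof below is an affine version of the classical description of the Bruhat order by Demazure modules \cite{BGG}. It uses the ordering of level zero weights, for which see \cite{LNSSS}; its last step is a version of a lemma in \cite{AK}.

Assume for now that $\lambda$ is integral. The loop algebra $\g[z,z^{-1}]$ acts on $V_\lambda\otimes\C[z,z^{-1}]$, and we give $z$ the weight $\delta$. For $x\in W\lambda$ and $\hat x=x+k\delta$, the weight space of $\hat x$ is spanned by a single vector $v_{\hat x}=v_x\otimes z^k$. Put $\mathfrak I=\bb\oplus z\g[z]$.

An affine root $\hat\alpha=\alpha+n\delta$ is positive if $n>0$, or if $n=0$ and $\alpha\in R^+$. Its reflection is $s_{\hat\alpha}\hat x=\hat x-\langle x,\check\alpha\rangle\hat\alpha$. Draw an arrow $\hat x\to s_{\hat\alpha}\hat x$, labelled $\hat\alpha$, whenever $\hat\alpha$ is positive and $\langle x,\check\alpha\rangle<0$.

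\begin{lemma}\label{loop}
If $v_{\hat y}\in U(\mathfrak I)v_{\hat x}$, then a directed path leads from $\hat x$ to $\hat y-j\delta$ for some integer $j\ge0$.
\end{lemma}

\begin{proof}
The statement is unchanged when $\hat x$ and $\hat y$ are shifted by the same multiple of $\delta$. Let $K$ be the set of $x\in W\lambda$ for which it holds for all $\hat y$. We have $w_0\lambda\in K$. Indeed, $\mathfrak I$ does not lower the power of $z$, and every vertex is reached from $w_0\lambda$ by arrows with $n=0$.

Let $\hat\alpha=\alpha+n\delta$ be a simple affine root. That is, $\hat\alpha\in S$, or $\hat\alpha=\delta-\rho$ with $\rho$ the highest root of a component of $R$. We show that
\begin{equation}\label{step}
x\in K,\ \langle x,\check\alpha\rangle>0\quad\Longrightarrow\quad s_\alpha x\in K .
\end{equation}
Put $s=s_{\hat\alpha}$ and $f=e_{-\alpha}z^{-n}$. Since $\mathfrak I\oplus\C f$ is a Lie algebra,
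$$
N=\sum_{i\ge0}f^i\,U(\mathfrak I)v_{\hat x}
$$
is a module over it. In particular $N$ is a locally finite module for the $\mathfrak{sl}_2$ of $\hat\alpha$, so its set of weights is $s$-stable.

Suppose that $v_{\hat y}\in U(\mathfrak I)v_{s\hat x}$. Then $v_{\hat y}$ and $v_{s\hat y}$ lie in $N$. Choose $\hat y'\in\{\hat y,s\hat y\}$ with $\langle y',\check\alpha\rangle\ge0$. For $i>0$, the vector $y'+i\alpha$ is longer than $\lambda$ and is not a weight of $V_\lambda$. Hence $v_{\hat y'}\in U(\mathfrak I)v_{\hat x}$. As $x\in K$, there is a path
$$
s\hat x\xrightarrow{\ \hat\alpha\ }\hat x\to\cdots\to\hat y'-j\delta .
$$
If $\hat y'=\hat y$, we are done. Otherwise delete the last arrow labelled $\hat\alpha$, and apply $s$ to the part of the path that follows it. The reflection $s$ permutes the positive affine roots other than $\hat\alpha$. So the result is a directed path from $s\hat x$ to $\hat y-j\delta$. This proves \eqref{step}.

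Let $\chi=\sum_{x\in K}x$. For each $\alpha$ as above, \eqref{step} gives $\langle\chi,\check\alpha\rangle\le0$, with equality only if $s_\alpha K=K$. Thus $\chi$ is nonpositive on the simple coroots and nonnegative on each $\check\rho$. But $\check\rho$ is a strictly positive combination of the simple coroots of its component. So equality holds for all $\alpha\in S$, and $K=W\lambda$.
\end{proof}

\begin{lemma}\label{order}
For arbitrary $\lambda$, the orders in Proposition \ref{lower} satisfy $\sum c_jk_j\ge D(x,y)$.
\end{lemma}

\begin{proof}
Keep $x$ and $y$ fixed as points of $G_\C/P$, and vary the $c_j>0$. Both sides are continuous and homogeneous of degree one in $(c_j)$. So we may assume that the $c_j$ are integers. Then $k=\sum c_jk_j$ is the order of $p_w^\lambda$ at a general point of $X(x)$. Since this point is $bx$ with $b\in B$, there are $Z_1,\dots,Z_k\in\g$ with
$$
p_w^\lambda(Z_1\cdots Z_k\,bv_x)\ne0 .
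$$
The vector $Z_1\cdots Z_k\,bv_x\otimes z^k$ lies in $U(\mathfrak I)v_x$. So does its weight component $v_{y+k\delta}$. Lemma \ref{loop} gives a directed path from $x$ to $y+k'\delta$ with $k'\le k$.

Follow the function $D(x,\cdot)$ along this path, starting from $D(x,x)=0$. An arrow with $n=0$ goes from a vertex $y'$ to a vertex of $X(y')$. By Lemma \ref{monotone}, it does not increase $D(x,\cdot)$. An arrow with $n\ge1$ follows an edge of the Bruhat graph, and raises the coefficient of $\delta$ by $n$ times the weight of that edge. Therefore $D(x,y)\le k'\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schubert}]
The upper bound is \eqref{upper2}. Let $0<\ell<D(x,y)$. By Lemma \ref{order}, Proposition \ref{lower} gives a K\"ahler form $\omega'$ and a slow function $H$. Choose regular values $t_0,t_\infty$ of $H$ with
$$
\max_{X(x)}H<t_0<t_0+\ell<t_\infty<\min_{Y(y)}H .
$$
Choose a smooth function $f$ that vanishes on $(-\infty,t_0]$, satisfies $0<f'\le1$ on $(t_0,t_\infty)$, and equals a constant greater than $\ell$ on $[t_\infty,\infty)$.

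Take smooth regular neighbourhoods $N_0\subset\{H<t_0\}$ of $X(x)$ and $N_\infty\subset\{H>t_\infty\}$ of $Y(y)$. Their boundaries are connected, since both varieties are connected and have real codimension at least two. Thus $f\circ H$ is $([X(x)],[Y(y)])$-admissible for $\omega'$, and its maximum exceeds $\ell$. Moser's diffeomorphism is isotopic to the identity, so it carries $f\circ H$ to a function that is admissible for $\omega_\lambda$ and the same two classes.
\end{proof}

\section{Computation of the Hofer--Zehnder capacity}\label{sec:table}

The cascade of a product of groups is the union of the cascades of the factors. By Theorem \ref{main}, the capacity is therefore additive on products of coadjoint orbits, and it is enough to list the simple types.

For the classical groups we write the dominant weight as $\lambda=\sum\lambda_ie_i$ in the standard coordinates. The cascade of $U(n)$ consists of the roots $e_i-e_{n+1-i}$ with $i\le n/2$, and that of $Sp(n)$ consists of the roots $2e_i$. For $SO(2n)$ and $SO(2n+1)$ it consists of the roots $e_i\pm e_{i+1}$ with $i<n$ odd, together with $e_n$ for $SO(2n+1)$ with $n$ odd. For the exceptional groups we put $c_i=\langle\lambda,\check\alpha_i\rangle\ge0$, in Bourbaki's numbering.

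\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l}
$G$ & $\cHZ(\Ol,\omega_\lambda)$\\ \hline
$U(n)$ & $\frac12\sum_{i=1}^n|\lambda_i-\lambda_{n+1-i}|$\\
$Sp(n)$ & $\lambda_1+\dots+\lambda_n$\\
$SO(N)$ & $2\sum\lambda_i$, summed over odd $i<N/2$\\
$E_6$ & $2c_1+2c_2+4c_3+6c_4+4c_5+2c_6$\\
$E_7$ & $2c_1+5c_2+6c_3+8c_4+7c_5+4c_6+3c_7$\\
$E_8$ & $4c_1+8c_2+10c_3+14c_4+12c_5+8c_6+6c_7+2c_8$\\
$F_4$ & $2c_1+6c_2+4c_3+2c_4$\\
$G_2$ & $2c_1+2c_2$
\end{tabular}
\end{center}

The first two rows are due to Caviedes Castro \cite{CC}. In the other rows, the expression shown was previously known in general only as an upper bound.

\end{document}
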